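\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{9pt}{9pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\qed\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Semipositive line bundles and pole divisors\\[2mm]
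on hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $L$ be a semipositive line bundle on a simple hyperk\"ahler manifold,
isotropic for the Bogomolov-Beauville-Fujiki form. Verbitsky proved that
a positive power of $L$ has a non-zero section. We give a short proof,
based on Bochner's method and the Hodge index theorem. It needs no
birational geometry, no pseudoeffective classes and no Zariski
decomposition, and it treats projective and non-projective manifolds
together.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hyperk\"ahler manifolds and the SYZ conjecture}

In this paper $M$ is a {\bf simple hyperk\"ahler manifold} of complex
dimension $2n$. This means that $M$ is compact, K\"ahler and simply
connected, and that $H^{2,0}(M)$ is spanned by a holomorphic symplectic
form $\sigma$. A real $(1,1)$-class is {\bf nef} if it is a limit of
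K\"ahler classes, and a line bundle is nef if its first Chern class is.

The hyperk\"ahler SYZ conjecture is attributed to Tyurin, Bogomolov,
Hassett, Tschinkel, Huybrechts and Sawon (see \cite{V} for its history).
It predicts that a non-trivial nef line bundle $L$ with
$\int_M c_1(L)^{2n}=0$ has a power whose sections define a Lagrangian
fibration. In particular, $L$ should carry a smooth metric of
semipositive curvature, and some power of $L$ should have a non-zero
section. The theorem of Verbitsky which we reprove says that the first
of these two properties implies the second.

\subsection{The Bogomolov-Beauville-Fujiki form}

We collect the classical facts about $M$ which are used below. They can
be found in \cite{Bea}, \cite{F} and \cite[Section 1]{H1}. First,
$\chi(\calo_M)=n+1$. Second, a holomorphic line bundle on $M$ is
determined by its real first Chern class, because $H^1(\calo_M)=0$ and
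$H^2(M,\Z)$ has no torsion.

Up to a positive factor, the {\bf Bogomolov-Beauville-Fujiki form} is
given on $H^{1,1}(M,\R)$ by
\[
q(\alpha,\beta)=\int_M\alpha\wedge\beta\wedge
\sigma^{n-1}\wedge\bar\sigma^{n-1}.
\]
We apply $q$ to line bundles and divisors through their classes. The
form $q$ is positive on K\"ahler classes, and has signature
$(1,h^{1,1}-1)$ on $H^{1,1}(M,\R)$ (the {\bf Hodge index theorem}).
Therefore, for real $(1,1)$-classes $\ell\neq0$ and $\alpha$,
\begin{equation}\label{index}
q(\ell,\ell)=q(\ell,\alpha)=0,\quad q(\alpha,\alpha)\geq0
\qquad\Longrightarrow\qquad \alpha\in\R\ell .
\end{equation}
Fujiki's formula reads $\int_M\alpha^{2n}=\lambda\, q(\alpha,\alpha)^n$,
with a constant $\lambda>0$. Its derivative at a K\"ahler class $\omega$
is
\begin{equation}\label{degree}
\int_M\alpha\wedge\omega^{2n-1}
=\lambda\, q(\omega,\omega)^{n-1}q(\alpha,\omega),
\end{equation}
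so $q(\alpha,\omega)$ has the sign of the $\omega$-degree of $\alpha$.
Finally, effective divisors $Z$ and $P$ without common components satisfy
\begin{equation}\label{meet}
q(Z,P)=\int_{Z\cdot P}\sigma^{n-1}\wedge\bar\sigma^{n-1}\geq0 .
\end{equation}
Indeed, $Z\cdot P$ is an effective cycle of dimension $2n-2$, and
$\sigma^{n-1}$ restricts to a holomorphic form of top degree on the
smooth part of each of its components.

\subsection{Effectivity of semipositive line bundles}

\begin{definition}
A holomorphic line bundle $L$ is {\bf semipositive} if it has a smooth
Hermitian metric whose curvature satisfies $\ii\Theta_L\geq0$. It is
{\bf $\Q$-effective} if $H^0(L^N)\neq0$ for some $N>0$.
\end{definition}

\begin{theorem}[Verbitsky, {\cite[Theorem 1.9]{V}}]\label{main}
On a simple hyperk\"ahler manifold, every non-trivial semipositive
(hence nef) line bundle $L$ with $q(L,L)=0$ is $\Q$-effective.
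\end{theorem}

Our proof goes as follows. By Riemann-Roch and the Bochner-Kodaira
identity, there are non-zero holomorphic forms with values in $L^k$ for
almost all $k>0$ (Section \ref{forms_sec}). A minimal linear dependence
among them gives a meromorphic section of some $L^m$, $m>0$. Write its
divisor as $Z-P$. By construction, a holomorphic tensor with values in
a power of $L$ vanishes along the pole divisor $P$, and Bochner's formula
for Ricci-flat metrics then forces $q(P,L)=0$. Hence
$q(P,P)=q(Z,P)\geq0$, and \eqref{index} shows that the classes of $P$
and $Z$ are multiples of $c_1(L)$ (Section \ref{poles_sec}).

The opening steps are known, and we include their proofs.
Section \ref{forms_sec} is a case of the hard Lefschetz theorem of Enoki,
Takegoshi and Mourougane (\cite{E}, \cite{T}, \cite{Mo}), obtained by the
same computation as in \cite[Section 2]{V}. The idea of combining it with
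$\chi(\calo_M)\neq0$ and taking exterior products of the resulting forms
is due to Demailly, Peternell and Schneider \cite{DPS}. Campana, Oguiso
and Peternell proved Theorem \ref{main} in this way for non-projective
$M$ (\cite[Theorem 6.1]{COP}). In that case $q$ is negative semi-definite
on the N\'eron-Severi group, by Huybrechts' projectivity criterion, so
every divisor is orthogonal to $L$. The use of \eqref{meet} against this
semi-definiteness appears in \cite[Theorem 3.1]{COP}. Chen \cite{C}
compares pole divisors with $L$ on non-Moishezon manifolds of Fujiki
class $\mathcal C$.

To include projective manifolds, Verbitsky brought in the polystability
of tensor bundles. He applies it on all birational hyperk\"ahler models
of $M$. Using the duality between the birational K\"ahler cone and the
pseudoeffective cone (\cite{H2}, \cite{Bou}), he deduces that $-c_1(F)$
is pseudoeffective for each subsheaf $F$ of a tensor bundle. He then
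analyses this class by means of Boucksom's divisorial Zariski
decomposition and its rationality \cite{Bou}. The proofs of \cite{COP}
and \cite{V} are reviewed by Anella and Huybrechts \cite{AH}. The later
non-vanishing criteria of Lazi\'c and Peternell \cite{LP} and of
H\"oring, Lazi\'c and Lehn \cite{HLL} also rest on pseudoeffectivity
theorems of this kind.

Proofs of the full SYZ conjecture, which implies Theorem \ref{main},
have recently been given in preprints of OpenAI \cite{O} and of Engel and
Mauri \cite{EM}. This result lies much deeper: the argument of \cite{EM}
uses the metric SYZ theorem of Li and Blum-Liu, the global Torelli
theorem, and the deformation invariance of semiampleness.

The contribution of the present paper is the observation that only one
divisor, namely $P$, has to be orthogonal to $L$, and that this follows
from a degree inequality on $M$ itself. Of Verbitsky's stability argument
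we keep only that inequality, which is one integration by parts. The
birational models, the duality of cones, the pseudoeffectivity theorem,
the Zariski decomposition and the projectivity criterion are not used.
Apart from the facts listed above, we need only Hodge theory, the
Hirzebruch-Riemann-Roch formula and the Calabi-Yau theorem.

\section{Holomorphic forms with values in a semipositive line bundle}
\label{forms_sec}

From now on, $E:=\bigoplus_{p=0}^{2n}\Omega^pM$. This is a holomorphic
vector bundle of rank $4^n$.

\begin{proposition}\label{forms}
Let $L$ be a semipositive line bundle on $M$. Then
$H^0(E\otimes L^k)\neq0$ for all $k>0$, with at most $2n$ exceptions.
\end{proposition}

\begin{pf}
By Riemann-Roch, $\chi(L^{-k})$ is a polynomial in $k$ of degree at most
$2n$. Its constant term is $\chi(\calo_M)\neq0$, so it has at most $2n$
roots. Let $k>0$ be any other integer, and fix a K\"ahler form $\omega$.
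Then, for some $p$, there is a non-zero $\bar\partial$-harmonic
$(0,p)$-form $\eta$ with values in $L^{-k}$.

At a given point, choose a unitary coframe $\xi_1,\dots,\xi_{2n}$ with
$\Theta_L=\sum a_j\,\xi_j\wedge\bar\xi_j$, $a_j\geq0$, and write
$\eta=\sum_{|J|=p}\eta_J\,\bar\xi_J$. Let $\nabla$ be the Chern
connection of $L^{-k}$. On $(0,p)$-forms, the Bochner-Kodaira-Nakano
identity (\cite[Chapter VII]{D}) reads
\begin{equation}\label{BKN}
\|\bar\partial\eta\|^2+\|\bar\partial^*\eta\|^2
=\|\nabla^{1,0}\eta\|^2
+k\int_M\sum_J\Big(\sum_{j\notin J}a_j\Big)|\eta_J|^2\,dV .
\end{equation}
The left hand side is zero, and both terms on the right are non-negative.
Hence $\nabla^{1,0}\eta=0$.

Let $e$ be a local holomorphic frame of $L^{-k}$, $e^*$ the dual frame,
$h=|e|^2$, and $\eta=\varphi\otimes e$. The equation
$\nabla^{1,0}\eta=0$ says that $\partial(h\varphi)=0$, so the
$(p,0)$-form $h\bar\varphi$ is holomorphic. The expression
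$h\bar\varphi\otimes e^*$ does not depend on $e$. It is therefore a
non-zero holomorphic section of $\Omega^pM\otimes L^k$.
\end{pf}

\section{Pole divisors and $L$-valued holomorphic forms}
\label{poles_sec}

Theorem \ref{main} follows at once from Proposition \ref{forms} and the
next statement, which is proved in Subsection \ref{end_sec}. It is a
version of \cite[Theorem 3.1]{V} in which finitely many forms suffice.

\begin{theorem}\label{criterion}
Let $L$ be a non-trivial nef line bundle on $M$ with $q(L,L)=0$. If
$H^0(E\otimes L^k)\neq0$ for more than $\rk E$ positive integers $k$,
then $L$ is $\Q$-effective.
\end{theorem}

\subsection{Bochner's formula for twisted tensors}

The following lemma is a case of the standard Bochner vanishing theorem
(\cite[Chapter III]{K}), stated in terms of $q$.

\begin{lemma}\label{bochner}
Let $A$ be a line bundle on $M$ with $H^0(\ext{r}E\otimes A)\neq0$ for
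some $r\geq0$. Then $q(A,\ell)\geq0$ for every nef class $\ell$. In
particular (take $r=0$), $q(D,\ell)\geq0$ for every effective divisor $D$.
\end{lemma}

\begin{pf}
By continuity we may assume that $\ell$ is a K\"ahler class. By the
Calabi-Yau theorem \cite{Y}, it contains a Ricci-flat K\"ahler form
$\omega$. The mean curvature $\ii\Lambda_\omega\Theta$ of $TM$ is the
Ricci endomorphism. It thus vanishes, and so does the mean curvature of
the induced metric on $\ext{r}E$. Give $A$ a metric whose curvature form
is harmonic. Its mean curvature is a constant $\mu$, which has the sign
of $q(A,\ell)$ by \eqref{degree}. A non-zero holomorphic section $u$ of
$\ext{r}E\otimes A$ satisfies
\[
\ii\Lambda_\omega\partial\bar\partial|u|^2=|\nabla u|^2-\mu|u|^2 .
\]
The left hand side has integral zero, so $\mu\geq0$.
\end{pf}

\subsection{A meromorphic section and its poles}
\label{end_sec}

\begin{pf}[Proof of Theorem \ref{criterion}]
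Choose a non-zero $s_k\in H^0(E\otimes L^k)$ for $\rk E+1$ different
values of $k>0$. Below, exterior products are taken in the exterior
algebra of the vector bundle $E$; they are not products of differential
forms.

\medskip
{\bf Step 1: a positive power of $L$ has a meromorphic section.}
The exterior product of all the $s_k$ is zero, since there are more than
$\rk E$ of them. Take a minimal set $k_0<\dots<k_r$ for which
$s_{k_0}\wedge\dots\wedge s_{k_r}$ vanishes identically. Then $r\geq1$,
and the sections
\begin{align*}
u&:=s_{k_0}\wedge\dots\wedge s_{k_{r-1}}\in H^0(\ext{r}E\otimes L^{a}),\\
v&:=s_{k_1}\wedge\dots\wedge s_{k_r}\in H^0(\ext{r}E\otimes L^{a+m})
\end{align*}
are non-zero. Here $a=k_0+\dots+k_{r-1}$ and $m=k_r-k_0>0$.

Trivialize $L$ and $E$ over a small ball. At a point $x$ with
$u(x)\neq0$, the vectors $s_{k_0}(x),\dots,s_{k_r}(x)$ span an
$r$-dimensional space $W$, and both $u(x)$ and $v(x)$ lie in the line
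$\ext{r}W$. So the components of $u$ and $v$ satisfy $u_iv_j=u_jv_i$.
The quotients $v_i/u_i$, for $u_i\not\equiv0$, therefore glue to a
non-zero meromorphic section $f$ of $L^m$, with $v=fu$. Write
$\dv f=Z-P$, where $Z$ and $P$ are effective divisors, possibly zero,
without common components. Then
\begin{equation}\label{ZP}
[Z]-[P]=m\,c_1(L).
\end{equation}

\medskip
{\bf Step 2: $P$ is orthogonal to $L$.}
Since $fu_i=v_i$ is holomorphic, each $u_i$ is divisible by a local
equation of $P$. Thus $u$ is a non-zero holomorphic section of
$\ext{r}E\otimes L^a(-P)$. Lemma \ref{bochner}, applied with
$\ell=c_1(L)$ first to $P$ and then to $A=L^a(-P)$, gives
\[
0\leq q(P,L)\leq a\,q(L,L)=0 .
\]

\medskip
{\bf Step 3: $[Z]$ is a positive multiple of $c_1(L)$.}
Pair \eqref{ZP} with $P$. By Step 2 and \eqref{meet},
\[
q(P,P)=q(Z,P)\geq0 .
\]
As $L$ is non-trivial, $c_1(L)\neq0$, and \eqref{index} gives
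$[P]=t\,c_1(L)$. The number $t$ is rational, because both classes are
integral. It is non-negative: otherwise $P$ would be a non-zero effective
divisor of degree $t\int_Mc_1(L)\wedge\omega^{2n-1}\leq0$ with respect to
a K\"ahler form $\omega$. By \eqref{ZP},
\[
[Z]=(m+t)\,c_1(L),\qquad m+t\in\Q^{>0}.
\]
Choose an integer $d>0$ such that $N:=d(m+t)$ is an integer. The bundles
$L^N$ and $\calo_M(dZ)$ have the same first Chern class, hence are
isomorphic, and $H^0(L^N)\neq0$.
\end{pf}

This completes the proof of Theorem \ref{main}.

\section{Non-isotropic bundles and singular metrics}

The two remarks below are not needed for Theorem \ref{main}.

\begin{remark}
A semipositive bundle with $q(L,L)\neq0$ is $\Q$-effective by Section
\ref{forms_sec} alone. Indeed, $\int_Mc_1(L)^{2n}\neq0$ by Fujiki's
formula, so all the $a_j$ are positive on some non-empty open set. If
$p<2n$, then \eqref{BKN} makes $\eta$ vanish on this set. This is
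impossible, since $h\bar\varphi\otimes e^*$ is holomorphic and non-zero.
Hence $p=2n$, and we obtain a non-zero section of
$\Omega^{2n}M\otimes L^k\cong L^k$.
\end{remark}

\begin{remark}
Theorem \ref{criterion} involves no metric on $L$, so it also gives the
extension of Theorem \ref{main} to singular metrics, by the deduction
used in \cite[Theorem 4.1]{V}. Let $L$ be non-trivial and nef with
$q(L,L)=0$. Let $g$ be a singular metric on $L$ with positive curvature
current, and ${\mathcal I}(g^k)$ the multiplier ideal of $g^k$. Since
$K_M$ is trivial, \cite[Theorem 2.1.1]{DPS} provides surjections
\[
H^0\big(\Omega^{2n-i}M\otimes L^k\otimes{\mathcal I}(g^k)\big)
\longrightarrow H^i\big(L^k\otimes{\mathcal I}(g^k)\big).
\]
So $L$ is $\Q$-effective as soon as $L^k\otimes{\mathcal I}(g^k)$ has
non-zero cohomology for more than $4^n$ values of $k>0$. This holds when
all Lelong numbers of $g$ vanish: then ${\mathcal I}(g^k)=\calo_M$ by
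Skoda's lemma, and $\chi(L^k)$ is a non-zero polynomial in $k$.
\end{remark}

\end{document}
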